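\documentclass[a4paper,reqno]{article}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{ex}{Example}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand\R{\mathbb R}
\newcommand\N{\mathbb N}
\newcommand\Z{\mathbb Z}
\newcommand\Rd{\mathbb R^d}
\newcommand\fS{\mathfrak S}
\newcommand\fs{\mathfrak s}
\newcommand\fX{\mathfrak X}
\newcommand\fC{\mathfrak C}
\newcommand\fm{\mathfrak m}
\newcommand\sn{\mathsf n}
\newcommand\PP{\mathrm P}
\newcommand\EE{\mathrm E}
\newcommand\E{\mathcal E}
\newcommand\D{\mathcal D}
\newcommand\C{\mathcal C}
\newcommand\Capa{\mathrm{Cap}}
\newcommand\TV{\mathrm{TV}}
\newcommand\ve{\varepsilon}
\newcommand\la{\langle}
\newcommand\ra{\rangle}

\title{An exact non-explosion criterion for tagged particles}
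\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that a tagged particle of reversible interacting Brownian motions can explode only if the initial configuration contains a chain of neighboring unit cubes whose particle numbers $a_1,a_2,\dots$ satisfy
$\sum_m m/\log(2+\inf_{i\ge m}a_i)<\infty$.
We assume only that the equilibrium point process is simple and that the unlabeled form is closable. No moment condition is needed, and particles may collide. The criterion is exact: a prescribed bound on the particle numbers of the unit cubes excludes explosion for every system if and only if it admits no such chain. In particular, Grigor'yan's integral test applies configuration by configuration, and it is the optimal growth condition.
\end{abstract}

\section{Introduction}\label{s:1}

Interacting Brownian motions with self potential $\Phi$ and pair potential $\Psi$ are formally the solutions of
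\begin{equation}
dX^i_t=dB^i_t-\frac12\nabla\Phi(X^i_t)\,dt-\frac12\sum_{j\ne i}\nabla\Psi(X^i_t,X^j_t)\,dt\qquad(i\in\N).
\end{equation}
Their study goes back to Lang \cite{La}. H.~Osada \cite{O96} used Dirichlet forms to construct the unlabeled process $\fX_t=\sum_i\delta_{X^i_t}$ directly from its equilibrium measure $\mu$; see also \cite{AKR,MR2}. The process $\fX$ has infinite lifetime. A single particle may still reach infinity in finite time, because the vague topology does not notice this.

Let $\fm(S_r)$ be the mean number of particles in the ball of radius $r$. H.~Osada \cite[Theorem 2.5]{O10} excluded explosion under a condition that allows $\fm(S_r)=O(e^{cr})$. He also assumed locally bounded correlation functions, closability of a labeled form, and absence of collisions. Recently S.~Osada \cite[Lemma 6.1, Remark 4]{SO} obtained a first-moment condition that allows $\fm(S_r)=O(e^{cr^2})$, and showed by Poisson examples that the Gaussian scale is sharp \cite[Proposition 6.2]{SO}. For point processes with a logarithmic derivative, he also proved that the labeled and unlabeled diffusions are consistent even when particles collide.

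Our first aim is to decide exactly which bounds on the number of particles prevent explosion. We call a chain of cubes as in the abstract a \emph{channel}. No particle explodes if the initial configuration has no channel (Theorem~\ref{t:main}). Conversely, every bound that admits a channel is obeyed by some exploding Poisson system (Theorem~\ref{t:exact}). The criterion concerns the initial configuration itself, so it applies even when all moments of $\mu$ are infinite. For balls it gives the sufficient condition
\begin{equation}\label{e:intro}
\int_1^\infty\frac{r\,dr}{\log(2+\fX_0(S_r))}=\infty,
\end{equation}
and the same condition with $\fm$ in place of $\fX_0$. Neither can be weakened (Theorem~\ref{t:ball}).

Our second aim is to remove the side conditions. For simple $\mu$, closability of the unlabeled form implies closability and quasi-regularity of all labeled forms (Lemma~\ref{l:qr}). In the absence of explosion it also implies consistency of the diffusions (Theorem~\ref{t:id}).

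For Brownian motion on a manifold, the test \eqref{e:intro} with the volume in place of $\fX_0$ is due to Grigor'yan \cite{Gr}. Sturm \cite{St} extended it to local regular Dirichlet spaces. Related criteria use volumes of annuli \cite{GT} or, on graphs, capacities and flow decompositions \cite{GHHS}. The use of the Lyons--Zheng decomposition \cite{LZ} to prove conservativeness is due to Takeda \cite{Ta}, and Hsu and Qin \cite{HQ} reached the integral test with it by summing crossing times. We use both of these ideas. The new point is to estimate the \emph{length} of a trajectory between two visits to sparsely occupied places, with no information on the places visited in between. We then show that the sparse places can be read off from the configuration at any one time.

Section~\ref{s:2} states the results. Section~\ref{s:3} relates the Dirichlet spaces with different numbers of tags, and Section~\ref{s:4} compares their diffusions. Section~\ref{s:5} proves the non-explosion criterion, and Section~\ref{s:6} constructs exploding systems. Section~\ref{s:7} derives the explicit criteria. Section~\ref{s:8} proves Lemma~\ref{l:qr}.

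\section{Set up and main results}\label{s:2}

Let $S\subset\Rd$ be the closure of an open set, and put $S_r=\{x\in S;\ |x|<r\}$. Let $\fS$ be the space of locally finite configurations $\fs=\sum_i\delta_{s_i}$ on $S$, with the vague topology. Let $\fS_{\rm single}$ be the set of configurations without multiple points. We write $\la\varphi,\fs\ra=\sum_i\varphi(s_i)$, and $|x|_\infty$ for the maximum norm. The letter $c$ denotes positive constants that may change from line to line.

For $k\ge0$ let $\fS^k=S^k\times\fS$. In a point $z=(x_1,\dots,x_k,\fs)$, the $x_i$ are the tagged particles. For $l\le k$ define $\kappa=\kappa^k_l:\fS^k\to\fS^l$ by
\[
\kappa(x_1,\dots,x_k,\fs)=\Big(x_1,\dots,x_l,\ \fs+\sum_{i>l}\delta_{x_i}\Big).
\]
For a function $h$ on $\fS^k$ define $\Sigma h=\Sigma^k_lh$ on $\fS^l$ by
\[
\Sigma h(x,\fs)=\sum_{i_1,\dots,i_{k-l}\text{ distinct}}h\Big(x,s_{i_1},\dots,s_{i_{k-l}},\ \fs-\sum_j\delta_{s_{i_j}}\Big).
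\]
Let $\mu$ be a probability measure on $\fS$. Its intensity $\fm(A)=\int\fs(A)\,d\mu$ may be infinite on bounded sets. The Campbell measure $\nu^k$ is defined by $\int h\,d\nu^k=\int\Sigma^k_0h\,d\mu$, so that $\nu^0=\mu$. When correlation functions exist, this is the measure $\nu^k$ of \cite{O10}.

A function $h$ on $\fS^k$ is \emph{local} if it depends on $\fs$ only through the restriction of $\fs$ to a fixed compact set. It is \emph{smooth} if for every $n$ the function $h(x,\sum_{i\le n}\delta_{s_i})$ on $S^{k+n}$ has a smooth extension to $(\Rd)^{k+n}$. Local smooth functions are continuous. We write $\nabla h$ for the family of gradients of $h$ with respect to all particles, tagged or not, and set
\[
\E^k(f,g)=\frac12\int\nabla f\cdot\nabla g\,d\nu^k,\qquad
\|f\|_k^2=\E^k(f,f)+\int f^2d\nu^k .
\]
Let $\D_\circ$ be the set of local smooth functions on $\fS$, and let
\[
\D^k_\circ=\{f\in C_0^\infty(S^k)\otimes\D_\circ;\ \|f\|_k<\infty\}.
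\]
Here $C_0^\infty(S^k)$ consists of the restrictions of functions in $C_0^\infty(\R^{dk})$. \emph{Throughout the paper we assume:}

\medskip\noindent
(M.0)\quad $\mu(\fS_{\rm single})=1$.\\
(M.1.0)\quad $(\E^0,\D^0_\circ)$ is closable on $L^2(\mu)$.

\begin{lem}\label{l:qr}
For every $k\ge0$ the form $(\E^k,\D^k_\circ)$ is closable on $L^2(\nu^k)$. Its closure $(\E^k,\D^k)$ is a strongly local quasi-regular Dirichlet form.
\end{lem}

Thus the closability assumptions (M.1.$k$), $k\ge1$, of \cite{O10} hold automatically. Let $\Capa^k$ be the capacity of $(\E^k,\D^k)$; ``q.e.'' means outside a set of capacity zero. Let $(\PP^k_z,Z)$ be the associated diffusion and $\zeta$ its lifetime. We write $X$ for the tagged coordinates of $Z$, and $\fX=\kappa^k_0(Z)$ for the whole configuration. The diffusion $\PP^0$ is conservative because $1\in\D^0$ and $\E^0(1,1)=0$.

We call $\fs\in\fS$ \emph{non-explosive} if
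\begin{equation}
\PP^1_{(x,\fs-\delta_x)}(\zeta=\infty)=1\quad\text{for every particle $x$ of $\fs$.}
\end{equation}
By Lemma~\ref{l:cap}, a change of version of $\PP^1$ affects this property only on a set of capacity zero. The next theorem relates it to non-explosion in the sense of \cite{O10}, which is formulated under the non-collision condition

\medskip\noindent
(M.3)\quad $\Capa^0(\fS\setminus\fS_{\rm single})=0$.

\begin{thm}\label{t:id}
The following hold for q.e.\ non-explosive $\fs$.\\
{\rm(1)} For all $0\le l<k$ and all $z\in\fS^k$ with $\kappa^k_0(z)=\fs$,
\[
\PP^k_z(\zeta=\infty)=1,\qquad \PP^k_z\circ(\kappa^k_l)^{-1}=\PP^l_{\kappa^k_l(z)} .
\]
{\rm(2)} If {\rm(M.3)} holds, then the trajectories $X^i$ of the particles of $\fs$ satisfy
\[
\PP^0_\fs\Big(\sup_{0\le t\le u}|X^i_t|<\infty\ \text{ for all }u\text{ and }i\Big)=1 .
\]
\end{thm}

We turn to the criterion. A sequence $(a_m)_{m\ge1}$ in $[0,\infty)$ is \emph{fast} if
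\begin{equation}\label{e:fast}
\sum_{m=1}^\infty\frac{m}{\log(2+\inf_{i\ge m}a_i)}<\infty .
\end{equation}
A \emph{channel} of a function $\sn:\Z^d\to[0,\infty)$ is a sequence $(p_m)_{m\ge1}$ in $\Z^d$ such that $|p_{m+1}-p_m|_\infty\le1$ and $(\sn(p_m))$ is fast. Let $Q_p=p+[-\frac12,\frac12)^d$. A channel of a configuration $\fs$ is a channel of $p\mapsto\fs(Q_p)$. Let $\fC$ be the set of configurations that have a channel.

\begin{thm}\label{t:main}
Quasi every $\fs\in\fS\setminus\fC$ is non-explosive. If $\mu(\fC)=0$, then q.e.\ $\fs\in\fS$ is non-explosive.
\end{thm}

\begin{thm}\label{t:exact}
Let $S=\Rd$, and let $\sn:\Z^d\to(0,\infty)$ be arbitrary. The following are equivalent, where $\mu$ ranges over all measures satisfying {\rm(M.0)} and {\rm(M.1.0)}.
\begin{itemize}
\item[\rm(a)] $\sn$ has no channel.
\item[\rm(b)] For every $\mu$, q.e.\ $\fs$ with $\fs(Q_p)\le\sn(p)$ for all $p$ is non-explosive.
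\item[\rm(c)] For every $\mu$ with $\fm(Q_p)\le\sn(p)$ for all $p$, q.e.\ $\fs$ is non-explosive.
\end{itemize}
More precisely, if $\sn$ has a channel, there is a Poisson measure $\mu$ with a smooth positive intensity such that
\[
\fm(Q_p)\le\sn(p)\text{ for all }p,\qquad \mu\big(\fs(Q_p)\le\sn(p)\text{ for all }p\big)\ge\tfrac12,
\]
and $\PP^1_z(\zeta<\infty)>0$ for $\nu^1$-a.e.\ $z$. It satisfies {\rm(M.3)} if $d\ge2$. The implications from {\rm(a)} to {\rm(b)} and {\rm(c)} hold for every $S$.
\end{thm}

\begin{thm}\label{t:ball}
For a non-decreasing function $V$ put $I(V)=\int_1^\infty r\,dr/\log(2+V(r))$.\\
{\rm(1)} Quasi every $\fs$ with $I(r\mapsto\fs(S_r))=\infty$ is non-explosive.\\
{\rm(2)} If $I(r\mapsto\fm(S_r))=\infty$, then q.e.\ $\fs$ is non-explosive.\\
{\rm(3)} Let $V:[1,\infty)\to(0,\infty)$ be non-decreasing with $I(V)<\infty$. There is a Poisson measure on $\Rd$ with a smooth positive intensity such that $\fm(S_r)\le V(r)$ for all $r\ge1$, $\mu(\fs(S_r)\le V(r)\text{ for all }r\ge1)\ge\frac12$, and $\PP^1_z(\zeta<\infty)>0$ for $\nu^1$-a.e.\ $z$.
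\end{thm}

\begin{thm}\label{t:stat}
Let $S=\Rd$ and let $\mu$ be translation invariant. If
\begin{equation}\label{e:stat}
\liminf_{u\to\infty}\ u^{(d-1)/2}\,\mu(\fs(Q_0)>e^u)<\infty,
\end{equation}
then q.e.\ $\fs$ is non-explosive. For $d=1$ the condition always holds.
\end{thm}

\begin{rem}
(1) The condition of \cite[Theorem 2.5]{O10} implies $\liminf r^{-1}\log\fm(S_r)<\infty$. Already $\liminf r^{-2}\log\fm(S_r)<\infty$ implies the hypothesis of Theorem~\ref{t:ball}~(2).\\
(2) We do not assert that a channel forces explosion for a given $\mu$. The criterion is exact in the sense of Theorem~\ref{t:exact}. We make no claim of optimality for the exponent in \eqref{e:stat}.
\end{rem}

\begin{ex}
(1) The bound $\fm(S_r)=O(\exp(cr^2\log r\,\log\log r))$ excludes explosion. For $\delta>0$, the bound $\fm(S_r)=O(\exp(r^2(\log r)^{1+\delta}))$ does not.\\
(2) Call $Q_p$ crowded if $\fs(Q_p)>\exp(c|p|^2)$. If every cluster of touching crowded cubes is finite, then $\fs\notin\fC$ by Lemma~\ref{l:fast}~(1). The numbers of particles in the crowded cubes are irrelevant, so $\fs(S_r)$ may grow arbitrarily fast.
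\end{ex}

\section{Transfer between labeled Dirichlet spaces}\label{s:3}

The definition of $\nu^k$ gives, for $f,h\ge0$,
\begin{equation}\label{e:dual}
\int h\,(f\circ\kappa)\,d\nu^k=\int(\Sigma h)f\,d\nu^l .
\end{equation}
Hence images and inverse images of null sets under $\kappa$ are null.

We call a Borel set $K\subset\fS^k$ \emph{small} if the tagged coordinates are bounded on $K$ and $c_K:=\sup\Sigma^k_01_K<\infty$. An example is $S_r^k\times\{\fs(S_r)\le n\}$. If $K$ is small, then $\nu^k(K)\le c_K$, $\Sigma^k_l1_K\le c_K$, and $\kappa(K)$ is small. Let $\C^k$ be the algebra of local smooth functions $h$ such that $h$ and $|\nabla h|$ are bounded and vanish outside a small set. Then
\[
\Sigma\,\C^k\subset\C^l,\qquad \C^k\cdot(\C^l\circ\kappa)\subset\C^k .
\]

The following bound replaces moment assumptions. For $\psi\in C_0^\infty(\Rd)$,
\begin{equation}\label{e:sq}
|\nabla\la\psi^2,\fs\ra|^2=4\la\psi^2|\nabla\psi|^2,\fs\ra\le4\sup|\nabla\psi|^2\,\la\psi^2,\fs\ra .
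\end{equation}
Fix a smooth non-increasing $\theta:[0,\infty)\to[0,1]$ with $\theta=1$ on $[0,1]$ and with support in $[0,2)$. For $r,n\in\N$ put
\[
\phi_r(x)=\theta(|x|/r),\qquad \chi_{r,n}(\fs)=\theta(\la\phi_r^2,\fs\ra/n),\qquad
\eta_{r,n}(x,\fs)=\chi_{2r,n}(\fs)\prod_{i\le k}\phi_r(x_i).
\]
By \eqref{e:sq},
\begin{equation}\label{e:cut}
|\nabla\chi_{r,n}|\le\frac{c}{r\sqrt n},\qquad|\nabla\eta_{r,n}|\le\frac cr .
\end{equation}
Thus $\eta_{r,n}\in\C^k$. The sets $\{\eta_{r,n}=1\}$ cover $\fS^k$. Moreover, for local smooth $h$ with $\|h\|_k<\infty$,
\begin{equation}\label{e:cutconv}
\lim_{n\to\infty}\|h\chi_{r,n}-h\|_k=0 .
\end{equation}

\begin{lem}\label{l:core}
Every $h\in\D^k_\circ\cup\C^k$ is a $\|\cdot\|_k$-limit of functions $g\in\D^k_\circ\cap\C^k$, each of which satisfies $g=g\eta_{r,n}$ for some $r,n$.
\end{lem}

\begin{proof}
We approximate by polynomials; compare \cite{OT}. Choose $r$ so that $h$ is determined by the part of $\fs$ in a compact subset of $S_r$, and vanishes for $x$ outside a compact subset of $S_r^k$. By \eqref{e:cutconv} it suffices to approximate $h\chi_{2r,n}$. Put
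\[
h_m(x,s_1,\dots,s_m)=\sum_{J\subset\{1,\dots,m\}}(-1)^{m-|J|}\,h\Big(x,\sum_{i\in J}\delta_{s_i}\Big).
\]
This function is smooth and has compact support in $S_r^{k+m}$. On the support of $\chi_{2r,n}$ we have $\fs(S_r)\le2n$, and there inclusion and exclusion gives
\[
h(x,\fs)=\sum_{m=0}^{2n}\frac1{m!}\sum_{i_1,\dots,i_m\text{ distinct}}h_m(x,s_{i_1},\dots,s_{i_m}).
\]
Approximate each $h_m$ in $C^1$ by a finite sum of products of smooth one-particle functions supported in $S_r$. Let $h'$ be the resulting right-hand side, and put $g=h'\chi_{2r,n}$. Then $g\in\D^k_\circ\cap\C^k$ and $g=g\eta_{r,2n}$. The difference $g-h\chi_{2r,n}$ and its gradient tend to zero uniformly, and vanish outside a fixed small set.
\end{proof}

Lemma~\ref{l:qr} is proved in Section~\ref{s:8} using only the above, and we use it from now on. By Lemma~\ref{l:core}, $\C^k$ is dense in $\D^k$. By (M.0) we may regard $\nabla h(z)$ as an $\Rd$-valued function of the particles $y$ of $\kappa^k_0(z)$. Then $\nabla$ extends to a closed operator from $\D^k$ to
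\begin{equation}\label{e:H}
\mathcal H^k=L^2\big(\nu^k(dz)\,\kappa^k_0(z)(dy);\ \Rd\big).
\end{equation}
In this notation $\nabla(f\circ\kappa)=(\nabla f)\circ\kappa$ for $f\in\C^l$, and $\nabla\Sigma h=\Sigma\nabla h$ for $h\in\C^k$.

\begin{lem}\label{l:transfer}
Let $\eta\in\C^k$. The maps $f\mapsto\eta\,(f\circ\kappa)$ from $\D^l$ to $\D^k$ and $h\mapsto\Sigma(\eta h)$ from $\D^k$ to $\D^l$ are bounded. We have $\nabla(\eta\,(f\circ\kappa))=(f\circ\kappa)\nabla\eta+\eta\,(\nabla f)\circ\kappa$ and
\begin{equation}\label{e:adj}
\frac12\int((\nabla f)\circ\kappa)\cdot\nabla(\eta h)\,d\nu^k=\E^l(f,\Sigma(\eta h)).
\end{equation}
\end{lem}

\begin{proof}
Let $\eta$ and $\nabla\eta$ vanish outside the small set $K$. For functions or vector fields $F$ and $H$, \eqref{e:dual} and Schwarz's inequality give
\[
\int_K|F\circ\kappa|^2d\nu^k\le c_K\int|F|^2d\nu^l,\qquad
\int|\Sigma(1_KH)|^2d\nu^l\le c_K\int|H|^2d\nu^k .
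\]
This proves the bounds for $f\in\C^l$ and $h\in\C^k$. For these functions the identities follow from the product rule and \eqref{e:dual}. The general case follows by density.
\end{proof}

\begin{lem}\label{l:cap}
Images and inverse images under $\kappa$ of sets of capacity zero have capacity zero. If $f\in\D^l$ is quasi-continuous and $\eta\in\C^k$, then $\eta\,(f\circ\kappa)$ is quasi-continuous.
\end{lem}

\begin{proof}
The map $\kappa$ is continuous. It is also open: if $\fs_n\to\fs+\delta_x$, there are particles $x_n$ of $\fs_n$ with $x_n\to x$, and then $\fs_n-\delta_{x_n}\to\fs$.

Let $\eta=\eta_{r,n}$ and $U=\{\eta>\frac12\}$. If $f\in\D^l$ and $f\ge1$ a.e.\ on an open set $O$, then $2\eta\,(f\circ\kappa)\ge1$ a.e.\ on $U\cap\kappa^{-1}(O)$. If $0\le h\in\D^k$ and $h\ge1$ a.e.\ on an open set $O'$, then $2\Sigma(\eta h)\ge1$ a.e.\ on the open set $\kappa(U\cap O')$. So Lemma~\ref{l:transfer} gives
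\[
\Capa^k(U\cap\kappa^{-1}(O))\le c\,\Capa^l(O),\qquad \Capa^l(\kappa(U\cap O'))\le c\,\Capa^k(O').
\]
Countably many sets $U$ cover $\fS^k$, and the first claim follows.

For the second, choose $f_i\in\C^l$ converging to $f$ in $\D^l$ and q.e. The continuous functions $\eta\,(f_i\circ\kappa)$ then converge to $\eta\,(f\circ\kappa)$ in $\D^k$ and q.e.
\end{proof}

\section{Comparison of labeled diffusions}\label{s:4}

We use the following facts on strongly local quasi-regular Dirichlet forms \cite{CF,FOT,MR}. Let $H^k_t$ be the transition function and $G^k_\alpha$ the resolvent, and put $\PP^k_\nu=\int\PP^k_z\,\nu^k(dz)$.

\begin{itemize}
\item[(F.1)] If $f\in L^2$ is bounded and Borel, then $H^k_tf$ is a quasi-continuous element of $\D^k$. An a.e.\ inequality between quasi-continuous functions holds q.e. A set of capacity zero lies in a Borel set of capacity zero that the process never enters from outside. A Borel set of positive capacity contains a compact set that is hit with positive $\PP^k_\nu$-measure.
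\item[(F.2)] Let $u\in\C^k$, and put $u(Z_t)=0$ for $t\ge\zeta$. For q.e.\ starting point, $u(Z_t)$ is continuous on all of $[0,\infty)$. The martingale part $M^u$ of its Fukushima decomposition is continuous, and $\la M^u\ra_t=\int_0^{t\wedge\zeta}|\nabla u|^2(Z_s)\,ds$.
\item[(F.3)] On $\{h<\zeta\}$, the law of $(Z_t)_{t\le h}$ under $\PP^k_\nu$ is invariant under the time reversal $r_h$. Moreover, $\PP^k_\nu$-a.e.\ on this event,
\[
u(Z_t)-u(Z_0)=\tfrac12M^u_t+\tfrac12(M^u_{h-t}-M^u_h)\circ r_h\qquad(0\le t\le h).
\]
\end{itemize}
Fact (F.3) is the Lyons--Zheng decomposition, in the form that does not require conservativeness. The formula is immediate for $u$ in the domain of the generator, and extends by approximation in $\D^k$.

\begin{lem}\label{l:dom}
Let $l<k$. The following hold for q.e.\ $z\in\fS^k$.\\
{\rm(1)} For all $T>0$ and all open $O\subset\fS^l$,
\[
\PP^k_z\big(\kappa(Z_t)\in O\text{ for some }t<\zeta\wedge T\big)\le\PP^l_{\kappa(z)}\big(Z_t\in O\text{ for some }t<\zeta\wedge T\big).
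\]
{\rm(2)} If $\PP^k_z(\zeta=\infty)=1$, then $\PP^k_z\circ\kappa^{-1}=\PP^l_{\kappa(z)}$.
\end{lem}

\begin{proof}
Let $0\le f\in L^2(\nu^l)$ and $g\in L^2(\nu^k)$ satisfy $0\le g\le f\circ\kappa$. Put $u=G^l_\alpha f$, $v=u\circ\kappa$ and $w=G^k_\alpha g$. We claim that $w\le v$ a.e.

Write $\E^k_\alpha=\E^k+\alpha(\cdot,\cdot)_{L^2}$, and use the same notation for $v$ with $\nabla v=(\nabla u)\circ\kappa$. By Lemma~\ref{l:core} choose $w_i\in\C^k$ converging to $w$, with $w_i=w_i\eta_i$ for cutoffs $\eta_i=\eta_{r_i,n_i}$. Since $v\ge0$,
\[
q_i:=(w_i-v)^+=(w_i-\eta_iv)^+\in\D^k,\qquad q_i=\eta_iq_i .
\]
Since $\nabla\eta_i=0$ on $\{\eta_i=1\}$, we have $\nabla q_i=1_{\{q_i>0\}}(\nabla w_i-\nabla v)$. By \eqref{e:dual} and \eqref{e:adj},
\[
\E^k_\alpha(v,q_i)=\E^l_\alpha(u,\Sigma q_i)=\int(f\circ\kappa)q_i\,d\nu^k\ge\int gq_i\,d\nu^k=\E^k_\alpha(w,q_i).
\]
Therefore $\E^k_\alpha(q_i,q_i)=\E^k_\alpha(w_i-v,q_i)\le\E^k_\alpha(w_i-w,q_i)$. So $q_i\to0$, which proves the claim.

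We iterate the claim and use $H_t=\lim_n(\frac ntG_{n/t})^n$. This gives $H^k_tg\le(H^l_tf)\circ\kappa$ a.e. For bounded Borel $f$ and $g$ the inequality holds q.e., by Lemma~\ref{l:cap} and (F.1). Take $g=1_{K\cap\kappa^{-1}(B)}$ and $f=1_{\kappa(K)\cap B}$. Here $K$ runs through an increasing sequence of small sets that exhausts $\fS^k$, and $B$ through a countable algebra that generates the Borel sets. By the monotone class theorem, outside one set of capacity zero,
\[
H^k_t(z,\kappa^{-1}(B))\le H^l_t(\kappa(z),B)\quad\text{for all rational $t>0$ and all Borel $B$.}
\]
Enlarge this set as in (F.1). For $z$ outside it, the Markov property gives
\begin{equation}\label{e:fdd}
\PP^k_z\big(t_m<\zeta,\ (\kappa(Z_{t_i}))_{i\le m}\in B\big)\le\PP^l_{\kappa(z)}\big(t_m<\zeta,\ (Z_{t_i})_{i\le m}\in B\big)
\end{equation}
for all rational $0<t_1<\dots<t_m$ and all Borel $B\subset(\fS^l)^m$.

For (1), restrict $t$ to a finite set of rationals, decompose according to the first of them at which the path is in $O$, and apply \eqref{e:fdd} to each term. Then let the finite set increase to $\mathbb Q\cap(0,T)$. In (2) the left side of \eqref{e:fdd} is a probability measure in $B$, so equality holds.
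\end{proof}

The same proof applies when $\kappa$ keeps any $l$ of the $k$ tags.

\begin{lem}\label{l:life}
Let $k\ge1$. For q.e.\ $z$, we have $\PP^k_z$-a.s.\ on $\{\zeta<\infty\}$
\[
\sup_{t<\zeta}\fX_t(S_r)<\infty\ \text{ for all }r,\qquad\lim_{t\uparrow\zeta}|X_t|=\infty .
\]
\end{lem}

\begin{proof}
Under $\PP^0$ the process $\la\phi_r^2,\fX_t\ra$ is continuous on $[0,\infty)$. Lemma~\ref{l:dom}~(1) with $O=\{\la\phi_r^2,\fs\ra>n\}$ and $n\to\infty$ gives the first claim. Hence, for each $r$ and all large $n$, we have $\eta_{r,n}(Z_t)=\prod_i\phi_r(X^i_t)$ on $[0,\zeta)$. By (F.2) this tends to $0$ as $t\uparrow\zeta$, which gives the second claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:id}]
By Lemma~\ref{l:cap}, for q.e.\ $\fs$ no point above $\fs$ lies in any of the countably many exceptional sets of Lemmas~\ref{l:dom} and \ref{l:life}. Let such an $\fs$ be non-explosive, and let $\kappa^k_0(z)=\fs$. Apply Lemma~\ref{l:dom}~(1) to the map that keeps only the $i$th tag, with $O=\{|x|>r\}$ and $r\to\infty$. It shows that $X^i$ is $\PP^k_z$-a.s.\ bounded on $[0,\zeta\wedge T)$ for each $T$. So $\zeta=\infty$ a.s.\ by Lemma~\ref{l:life}, and Lemma~\ref{l:dom}~(2) gives (1).

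In particular, for every particle $x$ of $\fs$, $\PP^0_\fs$-a.e.\ path $\fX$ admits a continuous curve $X:[0,\infty)\to S$ with $X_0=x$ and $\fX_t(\{X_t\})\ge1$. Under (M.3) the path stays in $\fS_{\rm single}$ for q.e.\ $\fs$. The curve is then unique and is the trajectory of $x$. This proves (2).
\end{proof}

\section{Non-explosion: proof of Theorem~\ref{t:main}}\label{s:5}

Put $v_j=\exp(2^j)$ for $j\ge1$.

\begin{lem}\label{l:fast}
{\rm(1)} If $(a_m)$ is fast, then $m^{-2}\log a_m\to\infty$, and every subsequence is fast.\\
{\rm(2)} If $(a_m)$ is fast and $a_m\le cm^c(1+b_m)$ for all large $m$, then $(b_m)$ is fast.\\
{\rm(3)} Let $m_j$ be the supremum of the $m$ with $a_m\le v_j$, or $0$ if there is none. Then $(a_m)$ is fast if and only if $\sum_j2^{-j}m_j^2<\infty$.\\
{\rm(4)} The set $\fC$ is Borel.
\end{lem}

\begin{proof}
Let $a_m^*=\inf_{i\ge m}a_i$ and $L_m=\log(2+a^*_m)$. If $(a_m)$ is fast, then $m^2/L_m\le4\sum_{m/2\le i\le m}i/L_i\to0$. Passing to a subsequence can only increase $a^*_m$. This proves (1). In (2) it follows that $b_m\ge a_m^{1/2}$ for large $m$, which suffices.

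In (3) either condition implies $a_m\to\infty$. Then $m\le m_j$ is equivalent to $a_m^*\le v_j$, so
\[
\sum_j2^{-j}\sum_{m\le m_j}m=\sum_mm\sum_{j:\,v_j\ge a^*_m}2^{-j}.
\]
The last inner sum lies between two positive constant multiples of $1/L_m$.

For (4), fix $p_1$. The paths $(p_m)$ form a compact space. The sum \eqref{e:fast} with $a_m=\sn(p_m)$ is lower semicontinuous in $(\sn,(p_m))$ for the product topology. So the set of $\sn$ for which some path from $p_1$ has sum at most $N$ is closed. Take the union over $p_1$ and $N\in\N$.
\end{proof}

\begin{lem}\label{l:lz}
Let $u\in\C^k$, $0\le s<t$ and $a>0$, and let $A\subset\fS^k$ be Borel. Let $F:C[0,t-s]\to[0,\infty)$ be Borel, convex, and invariant under addition of constants and under time reversal. Then
\[
\PP^k_\nu\big(t<\zeta,\ Z_s\in A,\ Z_t\in A,\ F(u(Z_{s+\cdot}))>a\big)\le2\int_A\PP^k_z(F(M^u)>a)\,\nu^k(dz).
\]
\end{lem}

\begin{proof}
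Since $\nu^kH^k_s\le\nu^k$, we may assume $s=0$. By (F.3) we have $F(u(Z))\le\frac12F(M^u)+\frac12F(M^u)\circ r_t$. The event $\{t<\zeta,\ Z_0\in A,\ Z_t\in A\}$ is invariant under $r_t$, and so is the measure.
\end{proof}

In the rest of this section we fix $T\in\N$, and constants may depend on $T$. Let $\ve=1/20$ and $\Lambda=\ve\Z^d$. For $y\in\Lambda$ let $\varphi_y$ and $\psi_y$ be the translates by $y$ of two fixed smooth functions, chosen so that
\[
1_{\{|x-y|_\infty\le\ve\}}\le\varphi_y(x)\le1_{\{|x-y|_\infty\le2\ve\}}\le\psi_y(x)\le1_{\{|x-y|_\infty\le3\ve\}} .
\]
Put $N_y(\fs)=\la\psi_y^2,\fs\ra$. We first show that these local particle numbers change little in time.

\begin{lem}\label{l:pers}
$\PP^1_\nu$-a.e., all but finitely many $y\in\Lambda$ satisfy
\[
N_y(\fX_s)\le2+2N_y(\fX_t)+8|y|^2\qquad\text{for all }s,t<\zeta\wedge T .
\]
\end{lem}

\begin{proof}
Let $f_y=(1+N_y)^{1/2}$. By \eqref{e:sq}, $|\nabla f_y|\le c$ uniformly in $y$. Apply Lemma~\ref{l:lz} with $k=0$, $A=\fS$, $F(w)=\max w-\min w$ and $u=R\arctan(f_y/R)\in\C^0$. Since $\la M^u\ra_T\le c$, letting $R\to\infty$ gives
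\[
\int\PP^0_\fs\Big(\sup_{t\le T}|f_y(\fX_t)-f_y(\fs)|>|y|\Big)\,\mu(d\fs)\le c\,e^{-|y|^2/c}.
\]
So the integrand is summable over $y$ for $\mu$-a.e.\ $\fs$. Now use Lemma~\ref{l:dom}~(1) with the open sets $\{|f_y-f_y(\kappa(z))|>|y|\}$, and the Borel--Cantelli lemma. For $\nu^1$-a.e.\ $z$, we obtain $\PP^1_z$-a.s.\ that $\sup_{t<\zeta\wedge T}|f_y(\fX_t)-f_y(\fX_0)|\le|y|$ for all but finitely many $y$. For these $y$ we have $f_y(\fX_s)\le f_y(\fX_t)+2|y|$, and we square this.
\end{proof}

The following sets describe a tagged particle with few neighbors. For $y\in\Lambda$ with $|y|\le v_j$ let
\[
A_{j,y}=\{(x,\fs);\ |x-y|_\infty\le2\ve,\ N_y(\fs)\le2v_j\},\qquad
g_{j,y}(x,\fs)=\varphi_y(x)\,\theta(N_y(\fs)/v_j).
\]
Let $A_j$ be the union of the $A_{j,y}$ over these $y$. Since $\Sigma^1_01_{A_{j,y}}\le2v_j+1$, we have for any $\mu$
\begin{equation}\label{e:vol}
\nu^1(A_{j,y})\le3v_j,\qquad\nu^1(A_j)\le cv_j^{d+1}.
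\end{equation}
By \eqref{e:sq}, $g_{j,y}+|\nabla g_{j,y}|\le c1_{A_{j,y}}$. In particular $g_{j,y}\in\C^1$. Put $n_j=4(d+2)2^j$ and $\delta_j=2^{-n_j}$.

\begin{lem}\label{l:osc}
$\PP^1_\nu$-a.e., the following holds for all large $j$. For every $y\in\Lambda$ with $|y|\le v_j$ and every integer $i\ge0$, the oscillation of $g_{j,y}(Z)$ on $[i\delta_j,(i+1)\delta_j]\cap[0,\zeta\wedge T)$ is at most $\frac12$.
\end{lem}

\begin{proof}
Let $g=g_{j,y}$. We have $\la M^g\ra_h\le ch$ and $\EE^1_\nu\la M^g\ra_h\le h\int|\nabla g|^2d\nu^1\le chv_j$. Burkholder's inequality gives $\EE^1_\nu[(M^g_h)^4]\le ch^2v_j$. By Lemma~\ref{l:lz} with $A=\fS^1$ and $F(w)=|w(h)-w(0)|$,
\[
\PP^1_\nu\big(s+h<\zeta,\ |g(Z_{s+h})-g(Z_s)|>h^{1/8}\big)\le cv_jh^{3/2}.
\]
Sum this over $y$ and over all dyadic intervals in $[0,T]$ of length $2^{-n}$ with $n\ge n_j$. The total is at most $cv_j^{d+1}2^{-n_j/2}\le c/v_j$. By the Borel--Cantelli lemma, which also holds for infinite measures, a.e.\ none of these events occurs once $j$ is large.

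Given $t<\zeta\wedge T$, approximate it from below by $t_n=2^{-n}\lfloor2^nt\rfloor$. For large $j$ we get
\[
|g(Z_t)-g(Z_{t_{n_j}})|\le\sum_{n>n_j}2^{-n/8}\le\frac14 .
\]
Right endpoints are covered by continuity.
\end{proof}

We measure the length of a real continuous path $w$ by its truncated variation \cite{Lo},
\[
\TV(w;s,t)=\sup_{s\le t_0<\dots<t_n\le t}\ \sum_i\big(|w(t_i)-w(t_{i-1})|-\ve\big)^+ .
\]
It is finite by uniform continuity, and it has the properties required of $F$ in Lemma~\ref{l:lz}. For the tagged particle $X=(X^{(1)},\dots,X^{(d)})$ put $\ell(s,t)=\sum_{\alpha}\TV(X^{(\alpha)};s,t)$.

\begin{lem}\label{l:len}
There is a constant $c$ such that, $\PP^1_\nu$-a.e., the following holds for all large $j$. If $s<t<\zeta\wedge T$ are multiples of $\delta_j$ and $Z_s,Z_t\in A_j$, then
\[
\ell(s,t)^2\le c\,\big(1+2^j(t-s)\big).
\]
\end{lem}

\begin{proof}
Let $u(x,\fs)=x^{(\alpha)}\eta_{r,n}(x,\fs)$. By \eqref{e:cut}, $|\nabla u|^2\le c_1$ with $c_1$ independent of $r$ and $n$. So $M^u$ is a time change of a Brownian motion $B$, and $\TV(M^u;0,h)\le\TV(B;0,c_1h)$.

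The last quantity is the supremum of countably many Gaussian variables of the form $\sum_i\{\pm(B_{t_i}-B_{s_i})-\ve\}$, with non-overlapping intervals $[s_i,t_i]$. Each has variance at most $c_1h$. Borell's inequality \cite{Bo} states that a finite supremum of Gaussian variables of variance at most $\sigma^2$ exceeds its median by more than $a$ with probability at most $e^{-a^2/2\sigma^2}$. Let $c_2$ be the median of $\TV(B;0,c_1T)$. Then
\[
\PP^1_z\big(\TV(M^u;0,h)>c_2+a\big)\le e^{-a^2/(2c_1h)}\qquad(h\le T).
\]
Apply Lemma~\ref{l:lz} with $A=A_j$. On $\{t<\zeta\}$ the set $Z([0,t])$ is compact, so $\eta_{r,n}=1$ on it when first $r$ and then $n$ is large. Fatou's lemma gives
\[
\PP^1_\nu\big(t<\zeta,\ Z_s,Z_t\in A_j,\ \TV(X^{(\alpha)};s,t)>c_2+a\big)\le2\nu^1(A_j)\,e^{-a^2/(2c_1(t-s))}.
\]
Take $a^2=2c_1K2^j(t-s)$. By \eqref{e:vol} the right side is at most $cv_j^{d+1-K}$. There are at most $c\delta_j^{-2}\le cv_j^{8(d+2)}$ choices of $(s,t,\alpha)$. With $K=9(d+2)$ the total is at most $c/v_j$, and the Borel--Cantelli lemma applies.
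\end{proof}

\begin{lem}\label{l:path}
$\PP^1_\nu$-a.e.\ on $\{\zeta<\infty\}$, we have $\fX_t\in\fC$ for every $t<\zeta$.
\end{lem}

\begin{proof}
Fix a path with $\zeta\le T$ for which the conclusions of Lemmas~\ref{l:life}, \ref{l:pers}, \ref{l:osc} and \ref{l:len} hold. The rest of the argument is deterministic, and constants may depend on the path. Put
\[
W(y)=|y|+\sup_{t<\zeta}N_y(\fX_t)<\infty,\qquad
\Gamma_j=\bigcup_{y\in\Lambda,\ W(y)\le v_j}\{x;\ |x-y|_\infty\le\ve\}.
\]
The sets $\Gamma_j$ are compact and increase to $\Rd$. We consider only large $j$. Since $|X_t|\to\infty$, there is a last time $\tau_j<\zeta$ at which $X$ lies in $\Gamma_j$. Clearly $\tau_{j-1}\le\tau_j$.

Suppose $X_t\in\Gamma_j$. Then $g_{j,y}(Z_t)=1$ for some $y$ with $|y|\le v_j$. Let $J=[i\delta_j,(i+1)\delta_j]$ contain $t$. By Lemma~\ref{l:osc}, $g_{j,y}(Z)\ge\frac12$ on $J\cap[0,\zeta)$, so $X$ is bounded there. Hence $J\subset[0,\zeta)$, and $Z$ lies in $A_j$ at both ends of $J$.

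This applies to $t=\tau_{j-1}$ and to $t=\tau_j$. By Lemma~\ref{l:len}, $\ell_j=\ell(\tau_{j-1},\tau_j)$ therefore satisfies
\[
\ell_j^2\le c\,\big(1+2^j(\tau_j-\tau_{j-1}+2\delta_j)\big).
\]
Since $\sum_j(\tau_j-\tau_{j-1})\le T$, we obtain
\begin{equation}\label{e:lsum}
\sum_j2^{-j}\ell_j^2<\infty .
\end{equation}

Let $\sigma_0=0$ and $\sigma_m=\inf\{t>\sigma_{m-1};\ |X_t-X_{\sigma_{m-1}}|_\infty=2\ve\}$. Then $\sigma_m<\zeta$ and $\sigma_m\uparrow\zeta$. Let $k_j$ be the number of $m\ge1$ with $\sigma_m\le\tau_j$. Each interval $[\sigma_{m-1},\sigma_m]$ inside $[\tau_{j-1},\tau_j]$ contributes at least $\ve$ to $\ell_j$. So $k_j\le k_{j-1}+1+\ell_j/\ve$, that is,
\[
2^{-j/2}k_j\le2^{-1/2}\cdot2^{-(j-1)/2}k_{j-1}+2^{-j/2}(1+\ell_j/\ve).
\]
The last term is square summable by \eqref{e:lsum}. Since $2^{-1/2}<1$, it follows that $\sum_j2^{-j}k_j^2<\infty$.

Choose $y_m\in\Lambda$ with $|y_m-X_{\sigma_m}|_\infty\le\ve$. If $m>k_j$, then $X_{\sigma_m}\notin\Gamma_j$, and so $W(y_m)>v_j$. By Lemma~\ref{l:fast}~(3), $(W(y_m))$ is fast. Also $|y_{m+1}-y_m|_\infty\le4\ve$ and $|y_m|\to\infty$.

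Now fix $t<\zeta$. At most $2^d$ cubes $Q_p$ meet $\{|x-y_m|_\infty\le3\ve\}$. Let $Q_{p_m}$ be one of them with the largest value of $\fX_t(Q_p)$. Then $|p_{m+1}-p_m|_\infty\le1+10\ve<2$, so this integer is at most $1$. By Lemma~\ref{l:pers} and $|y_m|\le cm$, for large $m$,
\[
W(y_m)\le|y_m|+2+2^{d+1}\fX_t(Q_{p_m})+8|y_m|^2\le cm^2\big(1+\fX_t(Q_{p_m})\big).
\]
By Lemma~\ref{l:fast}~(2), $(p_m)$ is a channel of $\fX_t$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
We pass from a.e.\ to q.e.\ as in \cite[Lemma 6.3]{O10}. Let $B=\{z;\ \PP^1_z(\zeta<\infty)>0\}$, and suppose that $B\setminus\kappa^{-1}(\fC)$ has positive capacity. By (F.1) it contains a compact set that is hit with positive $\PP^1_\nu$-measure. Let $\sigma$ be the hitting time. By the strong Markov property, the event $\{\sigma<\zeta<\infty,\ \fX_\sigma\notin\fC\}$ has positive measure. This contradicts Lemma~\ref{l:path}. Hence $\Capa^0(\kappa(B)\setminus\fC)=0$ by Lemma~\ref{l:cap}, which is the first claim.

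If $\mu(\fC)=0$, then Lemma~\ref{l:path} at $t=0$ gives $\PP^1_\nu(\zeta<\infty)=0$. The same argument, applied to $B$ itself, gives $\Capa^0(\kappa(B))=0$.
\end{proof}

\section{Explosion along a channel: proof of Theorem~\ref{t:exact}}\label{s:6}

In the two lemmas below, $\sn:\Z^d\to(0,\infty)$ has a channel, and $q(x)=1/\sn(p)$ for $x\in Q_p$. We first put an explosive weight on a curve that follows the channel, and then thicken the curve.

\begin{lem}\label{l:curve}
There are a smooth proper embedding $\gamma:[1,\infty)\to\Rd$ with bounded derivative and a smooth function $b>0$ on $[1,\infty)$ such that $q$ is constant near $\gamma(s)$ for each $s\notin\N$, and
\begin{equation}\label{e:b}
\int_1^\infty q(\gamma(s))b(s)\,ds\le\frac14,\qquad
\int_1^\infty\frac{1+\int_1^sb}{b(s)}\,ds<\infty .
\end{equation}
\end{lem}

\begin{proof}
A channel $(p_i)$ tends to infinity, because $\sn(p_i)\to\infty$. Put $i_1=1$ and $i_{m+1}=\max\{i;\ |p_i-p_{i_m}|_\infty\le1\}$. This subsequence is again a channel. So we may assume that $|p_{m+1}-p_m|_\infty=1$, and that $|p_{m'}-p_m|_\infty\ge2$ for $m'\ge m+2$.

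The polygon through the $p_m$ is then simple. It passes from the interior of $Q_{p_m}$ to the interior of $Q_{p_{m+1}}$ through the single point $(p_m+p_{m+1})/2$. Round its corners near the centers $p_m$, and parametrize it so that $\gamma((m,m+1))$ lies in the interior of $Q_{p_m}$. Only finitely many shapes occur, so we can keep $\gamma'$ bounded.

Let $m_j$ be as in Lemma~\ref{l:fast}~(3) for $a_m=\sn(p_m)$, and put $r_j=m_j+j$. Then $q(\gamma(s))\le1/v_j$ for a.e.\ $s\ge r_j$, and $\sum_j2^{-j}r_{j+1}^2<\infty$. Choose a smooth function $a>0$ with
\[
\int_{r_j}^{r_{j+1}}a\,ds\le2^{j-2},\qquad\int_{r_j}^{r_{j+1}}\frac{ds}a\le2^{3-j}r_{j+1}^2 .
\]
For this, take the value $\frac34\,2^{j-2}/(r_{j+1}-r_j)$ on $[r_j,r_{j+1}]$ and interpolate on very short intervals. Put $f(s)=\int_1^sa$ and $b=\lambda ae^f$ with $\lambda>0$. Then $(1+\int_1^sb)/b\le(1+\lambda^{-1})/a$, which is integrable. Since $f(r_{j+1})\le f(r_1)+2^{j-1}$,
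\[
\int_{r_j}^{r_{j+1}}q(\gamma)b\,ds\le\lambda e^{f(r_1)}v_j^{-1/2}.
\]
So \eqref{e:b} holds for small $\lambda$.
\end{proof}

For a smooth function $\rho>0$ on $\Rd$, let $(\E^\rho,\D^\rho)$ be the closure in $L^2(\rho\,dx)$ of the form $\frac12\int\nabla f\cdot\nabla g\,\rho\,dx$ on $C_0^\infty(\Rd)$. Let $G^\rho$ be its $1$-resolvent.

\begin{lem}\label{l:rho}
There is a smooth function $\rho>0$ with $\int q\rho\,dx\le\frac12$ and $G^\rho1<1$ a.e.
\end{lem}

\begin{proof}
We begin with an a priori bound. Suppose $\int q\rho\,dx\le\frac12$, so that $\int_{Q_p}\rho\,dx\le\sn(p)$. Put $w_r=G^\rho\phi_r$. Then $0\le w_r\le1$, and testing the resolvent equation with $\phi_R^2w_r$ gives
\[
\int\phi_R^2|\nabla w_r|^2\rho\,dx\le4\int(\phi_R^2+|\nabla\phi_R|^2)\rho\,dx .
\]
The right side is bounded in terms of $R$ and $\sn$ alone. So there is a continuous $\beta:\Rd\to(0,1]$, depending only on $\sn$, such that for all such $\rho$ and all $r$,
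\begin{equation}\label{e:cacc}
\int\beta|\nabla w_r|^2\rho\,dx\le\frac14 .
\end{equation}

Next choose $u\in C^\infty(\Rd)$ with
\[
u(\gamma(s))=\int_s^\infty\frac{|\gamma'|^2}{b}\,dt,\qquad\nabla u(\gamma(s))=-\frac{\gamma'(s)}{b(s)} .
\]
To do so, extend the first formula to be constant along the normal fibers of a tubular neighborhood of a slight prolongation of $\gamma$, and multiply by a cutoff equal to $1$ near $\gamma$. Put $U=|u|+u^2+|\nabla u|^2$. By \eqref{e:b} and Fubini's theorem, $\int_1^\infty U(\gamma)b\,ds<\infty$.

Let $\xi$ be a random vector with a smooth density supported in the unit ball. For a smooth function $\omega:[1,\infty)\to(0,1]$ put $Y(s)=\gamma(s)+\omega(s)\xi$, and define $\rho_0$ by
\[
\int g\rho_0\,dx=\EE\int_1^\infty g(Y(s))\,b(s)\,ds .
\]
Since $\gamma$ is proper, $\rho_0$ is smooth. Let $\rho=\rho_0+\rho_1$ with a smooth $\rho_1>0$. We claim that $\omega$ and $\rho_1$ can be chosen so that
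\begin{gather}
\int q\rho\,dx\le\frac12,\qquad\int U\rho\,dx<\infty,\label{e:r1}\\
\EE\int_1^\infty\Big|\nabla u(Y)+\frac{Y'}b\Big|^2\frac{b}{\beta(Y)}\,ds+\int\frac{|\nabla u|^2}{\beta}\rho_1\,dx\le1 .\label{e:r2}
\end{gather}
Indeed, suppose $\omega+|\omega'|\le\epsilon_m$ on $[m,m+1]$. As $\epsilon_m\to0$, the contributions of this interval to the three expressions tend to $\int_m^{m+1}q(\gamma)b\,ds$, to $\int_m^{m+1}U(\gamma)b\,ds$, and to $0$. This follows from bounded convergence and is uniform in $\omega$. Choose the $\epsilon_m\le1$ so that the errors sum to at most $\frac18$. Take $\omega(s)=\int_s^\infty e^{-t}\epsilon(t)\,dt$, where $\epsilon$ is smooth, positive, decreasing, and at most $\epsilon_m$ on $[m,m+1]$. Finally choose $\rho_1$ with $\int(q+U+|\nabla u|^2/\beta)\rho_1\,dx\le\frac18$. This proves the claim.

For $g\in C_0^\infty(\Rd)$ we have $g(Y(1))=-\int_1^\infty\nabla g(Y)\cdot Y'\,ds$. Hence
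\[
\int\nabla u\cdot\nabla g\,\rho\,dx-\EE g(Y(1))
=\EE\int_1^\infty\Big(\nabla u(Y)+\frac{Y'}b\Big)\cdot\nabla g(Y)\,b\,ds+\int\nabla u\cdot\nabla g\,\rho_1dx .
\]
By \eqref{e:r2} and Schwarz's inequality,
\begin{equation}\label{e:flux}
\Big|\int\nabla u\cdot\nabla g\,\rho\,dx-\EE g(Y(1))\Big|\le\Big(\int\beta|\nabla g|^2\rho\,dx\Big)^{1/2}.
\end{equation}
Since $Y(1)$ has a bounded density with compact support, \eqref{e:flux} extends to all $g\in\D^\rho$.

By \eqref{e:r1} we have $u\in L^1(\rho\,dx)$ and $u=\lim_Ru\phi_R\in\D^\rho$. Suppose $G^\rho1=1$ a.e. Then $w_r\uparrow1$ a.e., so $\EE w_r(Y(1))\to1$, while
\[
\int\nabla u\cdot\nabla w_r\,\rho\,dx=2\int u\,(\phi_r-w_r)\rho\,dx\to0 .
\]
Now \eqref{e:cacc} and \eqref{e:flux} give $1\le\frac12$, a contradiction. So $h=1-G^\rho1$ is a non-zero, non-negative weak solution of $\operatorname{div}(\rho\nabla h)=2\rho h$. By elliptic regularity and the strong maximum principle, $h>0$.
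\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:exact}]
Assume (a), with $S$ arbitrary. A configuration as in (b) has no channel, so (b) follows from Theorem~\ref{t:main}. For $\mu$ as in (c), Markov's inequality and the Borel--Cantelli lemma show that a.s.\ $\fs(Q_p)\le(1+|p|)^{d+1}\sn(p)$ for all but finitely many $p$. By Lemma~\ref{l:fast}~(2), a channel of such an $\fs$ would be a channel of $\sn$. Hence $\mu(\fC)=0$, and (c) follows.

Now let $\sn$ have a channel. Let $\mu$ be the Poisson measure with the intensity $\rho$ of Lemma~\ref{l:rho}. The bound $\sum_p\fm(Q_p)/\sn(p)\le\frac12$ and Markov's inequality give the two stated bounds on particle numbers.

Condition (M.0) is clear, and (M.1.0) is well known \cite{AKR}. To see it directly, note that $\nu^1=\rho\,dx\otimes\mu$ by Mecke's formula, and $2\E^0(f,f)=\int|\nabla_xf(\fs+\delta_x)|^2d\nu^1$. If $f_i\to0$ in $L^2(\mu)$, then $f_i\circ\kappa\to0$ in $L^2$ on each small set $S_r\times\{\fs(S_r)\le n\}$. Integration by parts in $x$ shows that any $L^2$-limit of $\nabla_x(f_i\circ\kappa)$ vanishes.

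Testing against $\D^1_\circ$ shows that $G^1_1(\phi_r\otimes1)=(G^\rho\phi_r)\otimes1$. Letting $r\to\infty$ gives
\[
\EE^1_{(x,\fs)}[e^{-\zeta}]=1-G^\rho1(x)>0\qquad\text{for $\nu^1$-a.e.\ }(x,\fs).
\]
Thus $\mu$-a.e.\ non-empty configuration fails to be non-explosive. Finite configurations have no channel, so Theorem~\ref{t:main} forces $\int\rho\,dx=\infty$, and the empty configuration has measure zero. So (b) and (c) both fail.

Finally let $d\ge2$. Compact subsets of the diagonal of $\Rd\times\Rd$ have $H^1$-capacity zero, and $\nu^2=\rho\,dx_1\otimes\rho\,dx_2\otimes\mu$. So $\Capa^2(\{x_1=x_2\})=0$, and Lemma~\ref{l:cap} gives (M.3).
\end{proof}

\section{Explicit criteria: proofs of Theorems~\ref{t:ball} and \ref{t:stat}}\label{s:7}

\begin{lem}\label{l:shell}
If $\sn$ has a channel, then the sequence $\bar\sn(R)=\max_{|p|_\infty=R}\sn(p)$, $R\in\N$, is fast.
\end{lem}

\begin{proof}
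Let $(p_i)$ be a channel and let $R\ge|p_1|_\infty+m$. The channel tends to infinity by unit steps, so it meets $\{|p|_\infty=R\}$ at some index $i\ge m$. Hence $\bar\sn(R)\ge\inf_{i\ge m}\sn(p_i)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:ball}]
If $|p|_\infty=R\ge1$, then $Q_p\cap S\subset S_{2\sqrt dR}$. So by Lemma~\ref{l:shell}, the hypothesis of (1) implies $\fs\notin\fC$. In the same way, the hypothesis of (2) implies that $p\mapsto1+\fm(Q_p)$ is finite and has no channel. Theorems~\ref{t:main} and \ref{t:exact} give (1) and (2).

For (3) put $\sn(p)=\lambda(1+|p|)^{-d-1}V(\max\{1,|p|_\infty-1\})$, where $\lambda^{-1}=\sum_p(1+|p|)^{-d-1}$. For $r\ge1$, the sum of $\sn(p)$ over the cubes that meet $S_r$ is at most $V(r)$. The sequence $(V(m))$ is fast. By Lemma~\ref{l:fast}~(2), $p_m=(m+1,0,\dots,0)$ is a channel of $\sn$. Now apply Theorem~\ref{t:exact}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:stat}]
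Let $K>0$ and $\fs\in\fC$. By Lemmas~\ref{l:shell} and \ref{l:fast}~(1), for all large $m$ there are at least $m$ points $p$ with $m<|p|_\infty\le2m$ and $\fs(Q_p)>e^{Km^2}$. Translation invariance, Markov's inequality and Fatou's lemma give
\[
\mu(\fC)\le5^d\liminf_{m\to\infty}m^{d-1}\mu\big(\fs(Q_0)>e^{Km^2}\big).
\]
For $d=1$ the right side is zero. For $d\ge2$, take $m=\lceil\sqrt{u/K}\,\rceil$ along a sequence of $u$ that realizes \eqref{e:stat}. This gives $\mu(\fC)\le cK^{-(d-1)/2}$ with $c$ independent of $K$. So $\mu(\fC)=0$, and Theorem~\ref{t:main} applies.
\end{proof}

\section{Closability and quasi-regularity: proof of Lemma~\ref{l:qr}}\label{s:8}

Under assumptions that include finite local moments, quasi-regularity is known from \cite{O96,MR2,O10,SO}. By Lemma~\ref{l:core} we may work with $\C^k$ in place of $\D^k_\circ$.

\begin{lem}\label{l:clos}
The form $(\E^k,\C^k)$ is closable on $L^2(\nu^k)$.
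\end{lem}

\begin{proof}
For $k=0$ this is (M.1.0), so let $k\ge1$. Let $h_i\in\C^k$ satisfy $h_i\to0$ in $L^2(\nu^k)$ and $\nabla h_i\to\Xi$ in the space $\mathcal H^k$ of \eqref{e:H}. We must show that $\Xi=0$.

Take non-negative $\varphi_1,\dots,\varphi_k\in C_0^\infty(\Rd)$ with disjoint supports, and $\psi\in C_0^\infty(\Rd)$ equal to $1$ on these supports. Put
\[
\eta(x,\fs)=\varphi_1(x_1)\cdots\varphi_k(x_k)\,\theta(4\la\psi^2,\fs\ra).
\]
Let $K$ be the set where each $x_i$ lies in the support of $\varphi_i$ and $\fs$ has no particle in any of these supports. Both $\eta$ and $\nabla\eta$ vanish outside $K$, and $\Sigma^k_01_K\le1$. So for $h\in\C^k$, the sums defining $\Sigma^k_0(\eta h)$ and its gradient have at most one non-zero term. Therefore
\[
\|\Sigma^k_0(\eta h)\|_{L^2(\mu)}=\|\eta h\|_{L^2(\nu^k)},\qquad
\|\nabla\Sigma^k_0(\eta h)\|_{\mathcal H^0}=\|\nabla(\eta h)\|_{\mathcal H^k}.
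\]
Since $\nabla(\eta h_i)\to\eta\,\Xi$, the sequence $\Sigma^k_0(\eta h_i)$ is $\E^0$-Cauchy, and it tends to $0$ in $L^2(\mu)$. By (M.1.0) we get $\eta\,\Xi=0$.

The open sets $\{\eta>0\}$ cover $(\kappa^k_0)^{-1}(\fS_{\rm single})$, and so do countably many of them. By (M.0) this set has full $\nu^k$-measure. Hence $\Xi=0$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:qr}]
The algebra $\C^k$ contains the $\eta_{r,n}$, their products with the tagged coordinates, and their products with $\exp(-\la\psi^2,\fs\ra)$ for $\psi\in C_0^\infty(\Rd)$. Countably many of these functions separate points and have no common zero. By the monotone class theorem, $\C^k$ is dense in $L^2(\nu^k)$.

The space $\C^k$ is stable under composition with smooth functions that vanish at $0$, and the chain rule holds. So the closure is a Dirichlet form. The usual approximation gives $\nabla f^+=1_{\{f>0\}}\nabla f$, and $\nabla f=0$ a.e.\ on each level set of $f\in\D^k$. In particular the form is strongly local.

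Quasi-regularity \cite[Chapter IV, Definition 3.1]{MR} requires a dense set of quasi-continuous functions, a countable family of them that separates points, and an increasing sequence of compact sets such that the functions vanishing outside one of them are dense. The first two are provided by $\C^k$.

For the third, let $h_0\in\C^k$ and $\delta>0$. By \eqref{e:cutconv} choose $n_1,n_2,\dots$ successively so that $h_r=h_{r-1}\chi_{r,n_r}$ satisfies $\|h_r-h_{r-1}\|_k\le2^{-r}\delta$. The limit of the $h_r$ is within $\delta$ of $h_0$. For some $R$, it vanishes a.e.\ outside the compact set
\[
\{(x,\fs);\ |x|\le R,\ \la\phi_r^2,\fs\ra\le2n_r\text{ for all }r\in\N\}.
\]
The space $\D^k$ embeds in $L^2(\nu^k)\oplus\mathcal H^k$, so it is separable. Hence countably many such compact sets suffice, and we take their finite unions.
\end{proof}

\end{document}
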